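\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\IP{\mathbb P}
\def\Od{\mathcal O^{\mathrm{def}}}
\def\cJ{\mathcal J}
\def\ol{\overline}
\def\sm{\setminus}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\st}[1]{\par\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\pf}{\par\vspace{0.1cm}\noindent{\bf Proof:}\par\nopagebreak\vspace{0.1cm}\noindent}
\newcommand{\stp}[1]{\par\vspace{0.2cm}\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par}
\begin{document}

\begin{center}
{\bf\Large The number of pieces in o-minimal\\[0.2cm] Weierstrass preparation and division}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}\noindent{\footnotesize {\bf Abstract.}
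Kaiser showed that a holomorphic function of $n$ variables definable in an o-minimal structure admits Weierstrass preparation and division on finitely many definable open pieces of its domain, each in its own linear coordinates. We bound the number of pieces in terms of $n$ alone. The optimal number is $n+1$ for $n=2$ and for all $n\geq 5$, and it is $n+1$ or $n+2$ for $n=3,4$. If all pieces must use the same coordinates, the optimal number is $2n-1$ for every $n$. The lower bounds hold already for Nash functions on bounded domains.}

\section*{Introduction}

The Weierstrass theorems of complex analytic geometry are local statements. In an o-minimal structure they hold on the members of a finite covering. Let $f\neq 0$ be a definable holomorphic function on a domain $\Omega\subset\IC^n$. Kaiser [7, Theorems 3.5 and 3.6] covered $\Omega$ by finitely many definable open sets such that on each of them, after a linear change of coordinates, $f$ is a unit times a monic polynomial in $z_n$. He also proved a corresponding division theorem. In his proof both the number of pieces and the number of coordinate changes depend on $f$.

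Related results give more precise information on the individual pieces. By the Noether normalization of Peterzil and Starchenko [8, Theorem 2.14], the zero set of $f$ can be made finite over the base of each piece. Bakker, Brunebarbe and Tsimerman [1, Section 2] proved unique definable division in this situation, on the way to their coherence and GAGA theorems. Fu [4] proved division near every type, in any coordinates in which $f$ has only finitely many zeros on each vertical line. By compactness this gives a finite covering in those coordinates. None of these statements bounds the number of pieces.

We determine how many pieces are needed. We call a piece over whose base the zero set is finite a {\it Weierstrass set}. On such a set $f$ is prepared, and every definable holomorphic function has a unique division by $f$ (Proposition 1.3). Pieces are allowed to be disconnected.

\st{Theorem A}
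If $n=2$ or $n\geq5$, then $\Omega$ is covered by $n+1$ Weierstrass sets. If $n=3$ or $n=4$, it is covered by $n+2$ Weierstrass sets.

\st{Theorem B}
After one generic linear change of coordinates, $\Omega$ is covered by $2n-1$ Weierstrass sets for the variable $z_n$.

\st{Theorem C}
Let $n\geq 2$. There is a Nash function on a bounded semialgebraic domain in $\IC^n$ that cannot be prepared on fewer than $n+1$ open pieces, whatever linear coordinates are used on each piece. There is also one that cannot be prepared on fewer than $2n-1$ open pieces in any single system of linear coordinates.

\vspace{0.4cm}
So Theorem B is optimal in every o-minimal structure, and so is Theorem A for $n\neq 3,4$. For $n=3,4$ we do not decide between $n+1$ and $n+2$.

Theorem B follows from a short induction on the real dimension of the base. For Theorem A each piece has to remove one complex dimension from the locus where the order of $f$ jumps. At the same time it removes one real dimension from the part of the zero set that is not yet covered. This count alone gives $n+2$, since the last uncovered set may have finitely many double points under a generic projection. We remove them by tilting the boundaries of two pieces, so that one boundary determines $\mathrm{Re}\,z_n$ and the other determines $\mathrm{Im}\,z_n$. Theorem C is derived from Lebesgue's covering theorem.

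\vspace{0.3cm}\noindent
{\footnotesize{\itshape 2020 Mathematics Subject Classification:} 03C64, 32B05, 32B20, 14P20\\
{\itshape Keywords and phrases:} O-minimal structure, Weierstrass preparation and division, generic projection}

\section*{Notations}

We fix an o-minimal expansion of the real field and use the basic results of [2] freely. Definable means definable with parameters, unless these are specified. The ring of definable holomorphic functions on $U$ is denoted by $\Od(U)$. By $\dim$ we mean the real dimension, and a set of negative dimension is empty. The distance to the empty set is $\infty$.

Let $n\geq2$ and $d:=n-1$. We write $z=(z^\dagger,z_n)\in\IC^d\times\IC$. In Sections 1--3, $\Omega\subset\IC^n$ is a definable domain, $f\in\Od(\Omega)$ is not identically zero, and $X$ is its zero set. The closure of $A$ in $\IC^n$ is $\ol A$, and $\fr A:=\ol A\sm A$. Recall that $\dim\fr A<\dim A$ for nonempty definable $A$, and that $\fr A$ is closed if $A$ is locally closed. For subsets of $X$, the words ``open'' and ``closed'', the closure $\cl$ and the boundary $\partial$ refer to $X$. An {\bf analytic set} is a closed complex analytic subset of $X$.

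A {\bf direction} is a point $v\in\IC^d$. It defines the projection $\pi_v(z):=z^\dagger-z_nv$ and the linear coordinates $(\pi_v(z),z_n)$. Let $L_v(x)$ be the fibre of $\pi_v$ through $x$, and let $\nu_v(x)$ be the order at $x$ of the restriction of $f$ to this line. A polynomial with holomorphic coefficients on $V$ is called {\bf monic} if it is monic over each connected component of $V$; see also Remark 3.6.

\section{Preparations}

\st{1.1 Definition}
A direction $v$ is {\bf regular} if $\nu_v(x)<\infty$ for all $x\in\Omega$. Let $v$ be regular.
\begin{itemize}
\item[(a)] A {\bf Weierstrass set} for $v$ is a definable open set $W\subset\Omega$ such that $\pi_v:X\cap W\to\pi_v(W)$ is proper.
\item[(b)] A definable set $A\subset X$ is {\bf $v$-admissible} if it is contained in a Weierstrass set for $v$. It is {\bf $v$-simple} if $\pi_v$ maps it homeomorphically onto its image.
\end{itemize}
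If $v$ is regular, the fibres of $\pi_v|_X$ are discrete and hence finite. Moreover $\nu_v$ is bounded, and hence definable. Indeed, if $\nu_v(x)=k\geq1$ then some fibre of $(\pi_v,f)$ has at least $k$ isolated points, and o-minimality bounds their number. Note that $\Omega\sm X$ is a Weierstrass set.

The next lemma is a complex form of the good directions lemma of [2, Chapter 7].

\st{1.2 Lemma}
The directions $v$ that are not regular, or for which $\pi_v:\ol X\to\IC^d$ is not proper, form a definable set of dimension less than $2d$.
\pf
Both conditions are definable. Suppose that the nonregular directions have an interior point. Definable choice and $C^1$ cell decomposition give a ball $B\subset\IC^d$, a disc $\Delta\subset\IC$ and a $C^1$ map $\beta:B\to\IC^d$ such that $(\beta(v)+tv,t)\in X$ for all $(v,t)\in B\times\Delta$. The real Jacobian of this map is $\det_\IR(D\beta(v)+t\cdot\mathrm{id})$. For fixed $v$ this is a polynomial in $\mathrm{Re}\,t,\mathrm{Im}\,t$ which is nonzero for large real $t$. So it is nonzero somewhere on $\Delta$. Then $X$ has an interior point in $\IC^n$, contradiction.

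If $\pi_v|_{\ol X}$ is not proper, then the point at infinity of the lines $L_v(x)$ lies in the frontier of $X$ in $\IP^n(\IC)$. This frontier has dimension less than $2d$.
\eop

\vspace{0.4cm}
For the rest of this section let $v$ be regular, and write $\pi=\pi_v$ and $\nu=\nu_v$. The following is essentially the division lemma of [1, Section 2].

\st{1.3 Proposition}
Let $W$ be a Weierstrass set for $v$ and let $V:=\pi(W)$. In the coordinates $(y,z_n)=(\pi(z),z_n)$ the following hold.
\begin{itemize}
\item[(1)] There are a monic $h\in\Od(V)[z_n]$, all of whose zeros lie in $W$, and a unit $u\in\Od(W)$ such that $f=hu$ on $W$.
\item[(2)] For every $g\in\Od(W)$ there are unique $q\in\Od(W)$ and $r\in\Od(V)[z_n]$ such that $g=qf+r$ on $W$ and $\deg r<\deg h$ over each component of $V$.
\end{itemize}
\pf
Set $h(y,T):=\prod(T-x_n)^{\nu(x)}$, where $x$ runs through the points of $X\cap W$ over $y$. This function is definable. Given $y_0\in V$, choose small disjoint discs around the roots of $h(y_0,\cdot)$. By properness they contain all roots of $h(y,\cdot)$ for $y$ near $y_0$. So near $y_0$ the polynomial $h$ is a product of classical Weierstrass polynomials of $f$. This gives (1).

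In (2), $r(y,\cdot)$ has to be the Hermite interpolation polynomial of $g(y,\cdot)$ at the roots of $h(y,\cdot)$. This determines $r$ and shows that it is definable. Integrating over the boundaries of the discs, we have for $y$ near $y_0$
$$r(y,T)=\frac1{2\pi i}\oint\frac{g(y,\zeta)}{h(y,\zeta)}\,\frac{h(y,\zeta)-h(y,T)}{\zeta-T}\,d\zeta .$$
Hence $r$ is holomorphic. Inside the discs, $(g-r)/h$ is the Cauchy integral of $g/h$. So $q=(g-r)/f$ extends holomorphically from $W\sm X$ to $W$, and it is definable by continuity.
\eop

\st{1.4 Lemma}
Let $B\subset\IC^d$ be definable. Let $A$ be a definable, relatively open subset of $X\cap\pi^{-1}(B)$ such that $\pi:A\to B$ is proper, and let $O\subset X$ be a definable open set containing $A$. Then there is a Weierstrass set $W$ for $v$ with $X\cap W\subset O$ and
$$W\cap\pi^{-1}(B)=A\cup\big((\Omega\sm X)\cap\pi^{-1}(B)\big).$$
\pf
Embed $\IC^n$ in $\IC^d\times\IP^1(\IC)$ by $(\pi(z),z_n)$, so that $\pi$ extends to a proper map. Fix a semialgebraic metric on this space and denote closures in it by a hat. Let $A'$ be the complement of $A$ in $\widehat X\cap\pi^{-1}(B)$. The set $A$ is open in $\widehat X\cap\pi^{-1}(B)$ because $X$ is open in $\widehat X$, and it is closed there by properness. So neither of $A,A'$ meets the closure of the other. Let
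$$U:=\{x\in O\colon \dist(x,A)<\dist(x,A')\}.$$
Then $A\subset U$ and $A'\cap\widehat U=\emptyset$. Hence the closed set $\widehat U\sm U$ has no point over $B$, and $V:=\IC^d\sm\pi(\widehat U\sm U)$ is an open neighbourhood of $B$. Over $V$ the sets $U$ and $\widehat U$ agree, so $U\cap\pi^{-1}(V)$ is proper over $V$. Take $W:=(\Omega\cap\pi^{-1}(V))\sm(X\sm U)$.
\eop

\st{1.5 Corollary}
Let $A\subset X$ be $v$-simple.
\begin{itemize}
\item[(1)] If $\nu|_A$ is locally constant, then $A$ is relatively open in $X\cap\pi^{-1}(\pi(A))$. Hence Lemma 1.4 applies with $B=\pi(A)$, and $A$ is $v$-admissible.
\item[(2)] If $A_1,A_2$ are disjoint, relatively open, $v$-admissible subsets of $A$, then $A_1\cup A_2$ is $v$-admissible.
\end{itemize}
\pf
(1) Let $a\in A$. Over each $y$ near $\pi(a)$, the function $f$ has exactly $\nu(a)$ zeros near $a$, counted with multiplicity. If $y\in\pi(A)$, then the point of $A$ over $y$ is near $a$ and has multiplicity $\nu(a)$. So it is the only such zero.

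(2) Let $W_i\supset A_i$ be Weierstrass sets. Let $V_i$ be the open set of points strictly closer to $\pi(A_i)$ than to $\pi(A_{3-i})$. It contains $\pi(A_i)$ since $A$ is $v$-simple. As $V_1\cap V_2=\emptyset$, the union of the two sets $W_i\cap\pi^{-1}(V_i)$ is a Weierstrass set.
\eop

\st{1.6 Definition and Remark}
For a definable analytic set $Y$, let $\cJ_v(Y)$ be the definable set of points of $Y$ at which $\nu_v|_Y$ is not locally constant. Put $Z_v:=\cJ_v(X)$.

The sets $\{x\in X\colon\nu_v(x)\geq k\}$ are analytic. So $\cJ_v(Y)$ is the union, over the irreducible components $Y'$ of $Y$, of the proper analytic subsets $\{x\in Y'\colon\nu_v(x)>\min_{Y'}\nu_v\}$. Hence it is analytic of dimension at most $\dim Y-2$. Likewise, if $Y$ and $Z$ are analytic, then $Z\cap\cl(Y\sm Z)$ is analytic of dimension at most $\dim Y-2$, because $\cl(Y\sm Z)$ is the union of the components of $Y$ not contained in $Z$.

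\section{Weierstrass theorems in one coordinate system}

In view of Lemma 1.2, the following gives Theorem B.

\st{2.1 Theorem}
For every regular direction $v$, the domain $\Omega$ is covered by $2n-1$ Weierstrass sets for $v$. They can be chosen such that every fibre $\Omega\cap L_v(x)$ is contained in one of them.
\pf
We use the compactification from the proof of Lemma 1.4. Set $B_0:=\IC^d$ and
$$A_j:=X\cap\pi_v^{-1}(B_j),\qquad B_{j+1}:=\pi_v(\widehat{A_j}\sm A_j).$$
By induction, $A_j$ is locally closed and $B_{j+1}$ is a closed subset of $B_j$. Since $\pi_v|_X$ has finite fibres, $\dim A_j\leq\dim B_j$. Hence $\dim B_j\leq 2d-j$, and $B_{2d+1}=\emptyset$. The part of $X$ over $B_j\sm B_{j+1}$ is proper over this set. So Lemma 1.4 gives a Weierstrass set $W_j$ containing $\Omega\cap\pi_v^{-1}(B_j\sm B_{j+1})$. The sets $W_0,\ldots,W_{2d}$ are as required.
\eop

\section{Weierstrass theorems with $n+1$ pieces}

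In this section we replace the structure by its reduct $(\IR,+,\cdot,<,\Omega,f)$. A real tuple is {\bf generic} over a finite tuple $\mathbf p$ if it lies in no set with empty interior that is definable over $\mathbf p$. The language is countable, so generic tuples are dense by Baire's theorem. By the exchange property, each part of a generic tuple is generic over the rest. We use two dimension estimates.
\begin{itemize}
\item[(G1)] If $S\subset\IR^k\times\IR^l$ is definable over $\mathbf p$ and $a\in\IR^l$ is generic over $\mathbf p$, then the fibre of $S$ over $a$ has dimension at most $\dim S-l$.
\item[(G2)] If $A,A'\subset\IC^n$ are definable over $\mathbf p$ and $v$ is generic over $\mathbf p$, then
$$\dim\{(x,x')\in A\times A'\colon x\neq x',\ \pi_v(x)=\pi_v(x')\}\leq\dim A+\dim A'-2d.$$
\end{itemize}
The first follows from the fibre dimension formula. The second follows from the first, since such a pair determines $v$.

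For definable $A\subset X$ let
$$D_v(A):=\{x\in A\colon L_v(x)\mbox{ meets }\ol A\sm\{x\}\}.$$
By Lemma 1.2, a generic $v$ is regular and $\pi_v$ is proper on $\ol X$. It follows that $A\sm D_v(A)$ is $v$-simple.

We will have to choose thin neighbourhoods without introducing parameters. This is done by a variant of the uniform bounds on growth of van den Dries and Miller [3]. Let $\tau(x):=\min\{\dist(x,\IC^n\sm\Omega),\,1/(1+|x|)\}$.

\st{3.1 Lemma}
Let $F,\Sigma\subset X$ be disjoint, closed and definable. There is a continuous function $\gamma$ on $X$, definable without parameters, such that $0<\gamma\leq\tau$ and $\gamma(x)<\dist(x,F)$ for all $x\in\Sigma$.
\pf
For $t>0$ the set $\{x\in X\colon\tau(x)\geq t\}$ is compact. Hence
$$\varepsilon(t):=\inf\big(\{1\}\cup\{\dist(x,F)\colon x\in\Sigma,\ \tau(x)\geq t\}\big)$$
is positive and nondecreasing. Write $\varepsilon(t)=\eta(a,t)$ with $\eta$ definable without parameters. Dropping parameters that are definable from the others, we may assume that $a$ is generic. By cell decomposition there are a closed rational box $B$ containing $a$ and a rational $t_0>0$ such that $\eta$ is continuous and positive on $B\times(0,t_0]$. Let $\gamma(x)$ be the minimum of $\tau(x)$ and $\frac12\min_{a'\in B}\eta(a',\min\{\tau(x),t_0\})$.
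\eop

\st{3.2 Proposition}
Let $1\leq k\leq d$. Let $\mathbf q$ be a generic tuple of directions, one of which is $e$. Let $Y$ be an analytic set, definable over $\mathbf q$, with $\dim Y\leq 2k-2$. Then there are a tuple $\mathbf p$ generic over $\mathbf q$, a closed set $E\subset X\sm Y$ definable over $\mathbf p$, and a compact definable set $H\subset X\sm Z_e$ such that:
\begin{itemize}
\item[(1)] $X\sm(E\cup H)$ is covered by $k$ Weierstrass sets,
\item[(2)] $\dim(E\cap C)\leq\dim C-k$ for every $C\subset X$ definable over $\mathbf q$,
\item[(3)] for $x\in H$, the line $L_e(x)$ meets $H\cup\ol E$ only in $x$.
\end{itemize}
\pf
Choose $\mathbf p=(v_1,\lambda_1,\ldots,v_k,\lambda_k)$ generic over $\mathbf q$, with directions $v_s$ and numbers $\lambda_s\in(0,1)$. Let $\mathbf p_s:=(v_1,\lambda_1,\ldots,v_s,\lambda_s)$ and $\mathbf q_s:=(\mathbf q,v_{s+1},\ldots,v_k)$. Set $Y_k:=Y$ and $Y_{s-1}:=\cJ_{v_s}(Y_s)$. Then $Y_s$ is definable over $\mathbf q_s$ and $\dim Y_s\leq2s-2$.

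We construct closed sets $X=E_0\supset E_1\supset\ldots\supset E_k$ such that $E_s$ is definable over $\mathbf p_s$, is disjoint from $Y_s$, and satisfies
$$\dim(E_s\cap C)\leq\dim C-s\quad\mbox{for all $C\subset X$ definable over $\mathbf q_s$.}\eqno(*)$$
Assume that $E_{s-1}$ is given. Let $v:=v_s$ and $A:=Y_s\cap E_{s-1}$. By $(*)$ we have $\dim A\leq s-1$ and $\dim E_{s-1}\leq2d-s+1$. Since $A\cap Y_{s-1}=\emptyset$, the function $\nu_v|_A$ is locally constant.

\stp{Claim:} We can write $E_{s-1}=F\cup H_s$, where $F$ is closed and definable over $\mathbf p_{s-1}$, and $H_s$ is compact, definable and disjoint from $Z_e\cup D_e(E_{s-1})$, in such a way that the following holds. There is a continuous $\gamma$, definable without parameters, with $0<\gamma\leq\tau$ such that for
$$U(\lambda):=\{x\in X\colon\dist(x,F)<\lambda\gamma(x)\}$$
no line $L_v(x)$ with $x\in A\cap F$ meets $\fr U(\lambda_s)$.

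\stp{Proof of the Claim:} If $s=1$, take $F=X$, $H_1=\emptyset$ and $\gamma=\tau$. Then $U(\lambda_1)=X$, and we apply (G2) to the finite set $A$ and to $\fr X$.

Let $s\geq2$. As $e$ is generic over $\mathbf p_{s-1}$, (G2) gives $\dim D_e(E_{s-1})\leq2d-2s+2\leq2d-s$. So
$$\Gamma:=\fr E_{s-1}\,\cup\,\ol{Z_e\cap E_{s-1}}\,\cup\,\ol{D_e(E_{s-1})}$$
is a closed subset of $\IC^n$ of dimension at most $2d-s$. Consider the points $x'\in\ol{E_{s-1}}$ for which $L_v(x')$ meets $\ol A\sm\{x'\}$. By (G2) they are finite in number and lie outside $\Gamma$. Enclose them in a finite union $B$ of open rational balls with $\ol B\cap\Gamma=\emptyset$. Put $F:=E_{s-1}\sm B$, $H_s:=E_{s-1}\cap\ol B$ and $A':=A\cap F$. Then $F$ and $H_s$ are of the required kind.

Now no line $L_v(x)$ with $x\in\ol{A'}$ contains another point of $\ol F$. In particular $\pi_v$ embeds $\ol{A'}$ as a closed subset of $\IC^d$, and $\pi_v(A')$ is open in $\pi_v(\ol{A'})$. By Corollary 1.5(1),
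$$\Sigma:=\big(X\cap\pi_v^{-1}(\pi_v(\ol{A'}))\big)\sm A'$$
is closed. It is disjoint from $F$. Choose $\gamma$ by Lemma 3.1 and let $U:=U(\lambda_s)$. Then $\ol U\cap\Sigma=\emptyset$. Also $\ol U\sm X\subset\ol F$, because $\gamma\leq\tau$. So for $x\in A'$ the line $L_v(x)$ meets $\ol U$ only in $x$, which belongs to $U$.\hfill$\Box_{\mathrm{Claim}}$

\vspace{0.2cm}
Let $U:=U(\lambda_s)$ and $V:=\IC^d\sm\pi_v(\fr U)$. Define $E_s:=F\sm\pi_v^{-1}(V)$. This set is closed, definable over $\mathbf p_s$, and disjoint from $Y_s$ by the Claim. The set $F\sm E_s$ is contained in the Weierstrass set $(\Omega\cap\pi_v^{-1}(V))\sm(X\sm U)$.

To prove $(*)$, fix $x\in F$ and consider the pairs $(w,\lambda)\in\IC^d\times(0,1)$ for which $L_w(x)$ meets $\fr U(\lambda)$. We have
$$\fr U(\lambda)\subset\fr X\cup\{x'\in X\colon\dist(x',F)=\lambda\gamma(x')\}.$$
For $w$ outside a set of dimension less than $2d$, the line $L_w(x)$ misses $\fr X$ and contains only finitely many $x'\in X$. Each such $x'$ accounts for at most one $\lambda$. So the pairs form a set of dimension at most $2d$. Letting $x$ vary in $F\cap C$, we get a set of triples $(x,w,\lambda)$ of dimension at most $\dim(F\cap C)+2d$, definable over $(\mathbf p_{s-1},\mathbf q_s)$. Its fibre over $(v_s,\lambda_s)$ is $E_s\cap C$. By (G1), $\dim(E_s\cap C)\leq\dim(E_{s-1}\cap C)-1$, which gives $(*)$.

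Finally let $E:=E_k$ and $H:=H_1\cup\ldots\cup H_k$. Then (1) and (2) hold. For (3), let $x\in H$ and $x'\in H\cup\ol E$ lie on the same fibre of $\pi_e$. Take the least $s$ such that $H_s$ contains one of them. Both lie in $\ol{E_{s-1}}$ and $H_s\cap D_e(E_{s-1})=\emptyset$, so $x=x'$.
\eop

\st{3.3 Corollary}
The domain $\Omega$ is covered by $n+2$ Weierstrass sets.
\pf
Apply Proposition 3.2 with $k=d$, $\mathbf q=(e)$ and $Y=Z_e$. Then $\dim E\leq d$. So $D_e(E)$ is finite by (G2), and it is $e$-admissible by Lemma 1.4. The set $(E\sm D_e(E))\cup H$ is $e$-simple and misses $Z_e$, so it is $e$-admissible by Corollary 1.5(1). Hence $d+2$ Weierstrass sets cover $X$. Add $\Omega\sm X$.
\eop

\vspace{0.4cm}
The next lemma provides the tilted boundaries with which we save one more piece.

\st{3.4 Lemma}
Let $e$ be a regular direction. Let $S\subset X$ be closed and $e$-simple, with $\nu_e|_S$ locally constant. Let $O\subset X$ be a definable open set containing $S$, and let $\psi:X\to\IR$ be continuous and definable. Then there is a definable open set $G\subset X$ with $S\subset G$ and $\cl G\subset O$ such that $\psi$ is constant on every fibre of $\pi_e|_{\partial G}$.
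\pf
Replacing $\psi$ by $\psi/(1+|\psi|)$, we may assume that $|\psi|<1$. Corollary 1.5(1) gives a Weierstrass set $W$ such that $U:=X\cap W$ satisfies $U\subset O$ and $U\cap\pi_e^{-1}(\pi_e(S))=S$. Choose a definable open $U'\supset S$ with $\cl U'\subset U$. The sets $\pi_e(S)$ and $\pi_e(U\sm U')$ are disjoint, and by properness they are closed in $\pi_e(W)$. Let $\varphi$ be a continuous definable function on $\pi_e(W)$ equal to $1$ on the first and to $-1$ on the second. Set
$$G:=\{x\in U\colon\psi(x)<\varphi(\pi_e(x))\}.$$
Then $S\subset G\subset U'$. Hence $\cl G\subset U$, and $\psi=\varphi\circ\pi_e$ on $\partial G$.
\eop

\st{3.5 Theorem}
If $n\geq5$, then $X$ is covered by $n$ Weierstrass sets. Together with $\Omega\sm X$ they give a covering of $\Omega$ by $n+1$ Weierstrass sets.
\pf
We have $d\geq4$. Let $\mathbf q=(b,c,e)$ be a generic triple of directions and let $Z:=Z_c$. Consider the analytic subsets
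$$Y:=\cJ_c(Z)\cup\cJ_e(Z)\cup\big(Z\cap\cl(Z_e\sm Z)\big),\qquad J:=\cJ_b(Z)$$
of $Z$. They have dimension at most $2d-4$. Apply Proposition 3.2 with $k=d-2$ to
$$Y^*:=\cJ_b(J)\cup\cJ_e(J)\cup\big(J\cap\cl(Y\sm J)\big),$$
which has dimension at most $2d-6$. We obtain $\mathbf p$, $E$ and $H$ with $E\cap Y^*=\emptyset$ and
$$\dim E\leq d+2,\qquad\dim\big((Z\cup Z_e)\cap E\big)\leq d,\qquad\dim\big((Y\cup J)\cap E\big)\leq d-2.$$
It remains to cover $E\cup H$ by three Weierstrass sets. We use one for each of $b,c,e$.

\stp{Step 1: Dimension counts.}
Define the following closed subsets of $E$:
$$Q:=\cl D_e(E),\qquad T:=(Z_e\cap E)\cup Q.$$
The direction $e$ is generic over $(\mathbf p,b,c)$. So (G2) gives $\dim Q\leq4$ and $\dim(Z\cap D_e(E))\leq2$. As $\dim(Q\sm D_e(E))\leq3$, we get $\dim(Z\cap Q)\leq3$. Also by (G2), the set $\Psi:=D_e(Z\cap E)$ is finite, and $J\cap E$ is disjoint both from $\Psi$ and from the closed set
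$$\Lambda:=X\cap\pi_e^{-1}(\pi_e(\fr E)).$$
The set $T$ is definable over $(\mathbf p,e)$ and has dimension at most $d$. So $\Phi:=D_c(T)$ is finite. The closed sets
$$R:=(Y\cap E)\cup(Z\cap Q)\cup\Phi,\qquad P:=R\cup Q$$
are definable over $(\mathbf p,c,e)$, with $\dim R<d$ and $\dim P\leq d$. So $\Phi':=D_b(P)$ is finite and disjoint from $R$. Note that $(Z\cap E)\sm\Psi$ is $e$-simple, $T\sm\Phi$ is $c$-simple, and $P\sm\Phi'$ is $b$-simple.

\stp{Step 2: The direction $b$.}
Let $S_1:=R\cap J$. Since $E$ misses $Y^*$, both $\nu_b$ and $\nu_e$ are locally constant on $S_1$. The function $\nu_b$ is also locally constant on $R\sm J$, since this set consists of a subset of $Z\sm J$ and finitely many points outside $Z$. By Corollary 1.5(1) there are Weierstrass sets $W_1\supset S_1$ and $W_2\supset R\sm J$ for $b$.

The set $S_1$ is disjoint from the closed set $\Theta:=\Lambda\cup\Psi\cup\cl(Y\sm J)\cup(\Phi\sm J)$. In particular it is $e$-simple. Lemma 3.4 gives an open set $G_1\supset S_1$ with $\cl G_1\subset W_1\sm\Theta$ such that $\mathrm{Im}\,z_n$ is constant on the fibres of $\pi_e|_{\partial G_1}$. By Corollary 1.5(2), one Weierstrass set $W_b$ contains both $(P\sm\Phi')\cap G_1$ and $\big((P\sm\Phi')\cap W_2\big)\sm\cl G_1$. With $S_2:=R\cap\partial G_1$ we therefore have
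\begin{equation}
R\sm W_b\subset S_2,\qquad (Q\cap W_2)\sm(\Phi'\cup W_b)\subset\partial G_1.
\end{equation}
The closed set $S_2$ misses $J$ and $\Theta$. Hence
\begin{equation}
S_2\subset(Z\cap Q\cap W_2)\sm(Y\cup\Phi\cup\Phi'\cup\Psi\cup\Lambda).
\end{equation}
In particular $W_b$ contains $Y\cap E$ and $\Phi$.

\stp{Step 3: The direction $c$.}
By Corollary 1.5(1) there is a Weierstrass set $W_3$ for $c$ containing $(T\cap Z)\sm(Y\cup\Phi)$. By (2) and the definition of $Y$, the set $S_2$ is $e$-simple, $\nu_e|_{S_2}$ is locally constant, and $S_2$ lies in the open set
$$O:=(X\cap W_2\cap W_3)\sm\big(\Phi'\cup\Lambda\cup\cl(Z_e\sm Z)\big).$$
Lemma 3.4 gives an open set $G_2\supset S_2$ with $\cl G_2\subset O$ such that $\mathrm{Re}\,z_n$ is constant on the fibres of $\pi_e|_{\partial G_2}$.

The set $T':=T\sm W_b$ misses $Y\cup\Phi$, so it is $c$-simple. Consider its disjoint subsets
$$T_1:=T'\cap(G_2\cup Z),\qquad T_2:=T'\sm(\cl G_2\cup Z).$$
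Both are $c$-admissible, since $T_1\subset W_3$ and $T_2\cap Z_c=\emptyset$. Clearly $T_2$ is open in $T'$. To see that $T_1$ is open in $T'$, let $x\in(T'\cap Z)\sm G_2$. Then $x\notin Q$, for otherwise $x\in R\sm W_b\subset S_2\subset G_2$. Moreover $x\notin\cl(Z_e\sm Z)$, because $x\notin Y$. So near $x$ we have $T\subset Z_e\subset Z$, as required.

By Corollary 1.5(2), one Weierstrass set $W_c$ contains $T_1\cup T_2$. The remainder $T'':=T\sm(W_b\cup W_c)$ is contained in $\partial G_2\sm Z$, and hence in $O\sm Z$. So it misses $Z_e$ and $\Lambda$. Thus $T''\subset(Q\cap W_2)\sm(\Phi'\cup W_b)$, and (1) gives
$$T''\subset\partial G_1\cap\partial G_2.$$
Two points of $T''$ on the same fibre of $\pi_e$ therefore have the same coordinate $z_n$. So $\pi_e$ is injective on $T''$.

\stp{Step 4: The direction $e$.}
Let $E'':=E\sm(W_b\cup W_c)$. It is closed and $E''\cap T=T''$. In particular $E''\cap Z_e=\emptyset$. Suppose that $x\in E''$ and $x'\in\ol{E''}$ are distinct points on a fibre of $\pi_e$. Then $x\in D_e(E)$, so $x\in T''$. Since $x\notin\Lambda$, we have $x'\notin\fr E$, and so $x'\in E''$. By symmetry $x'\in T''$, which contradicts Step 3. Hence $D_e(E'')=\emptyset$.

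By Proposition 3.2(3), also $D_e(E''\cup H)=\emptyset$. So $E''\cup H$ is $e$-simple and misses $Z_e$. It is $e$-admissible by Corollary 1.5(1). We have covered $X$ by $(d-2)+3=n$ Weierstrass sets.
\eop

\vspace{0.4cm}
Theorem A now follows from Theorem 2.1 for $n=2$, from Corollary 3.3 for $n=3,4$, and from Theorem 3.5 for $n\geq5$.

\st{3.6 Remark}
The degree of $h$ in Proposition 1.3 may vary with the component of the base. If one allows zeros of $h$ outside the piece, as in [7], the degree can be made constant. For bounded $\Omega$, multiply $h$ over each component by a power of $z_n-C$ with $C$ large. In general, add $\Omega\sm X$ to the covering; in Corollary 3.3 and Theorem 3.5 it is already a member. From every other piece remove the zeros of $h+1$ and the part where $\deg h=0$. Then multiply $h$ over each component by a suitable power of $h+1$.

\section{Lower bounds}

We prove the lower bounds for a much weaker notion of preparation, in which neither definability nor polynomials occur.

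\st{4.1 Definition}
Let $f$ be holomorphic on an open set $W\subset\IC^n$ and let $\ell\in\IP^d(\IC)$ be a line through the origin of $\IC^n$. We say that $W$ is {\bf $\ell$-prepared} for $f$ if $f=hu$ on $W$, where $u$ is a holomorphic unit on $W$ and $h$ is holomorphic on the cylinder $W+\ell$.

\vspace{0.4cm}
Weierstrass sets and the pieces in [7, Theorem 3.5] have this property. It passes to open subsets and is unchanged if $f$ is multiplied by a unit.

We use Lebesgue's covering theorem [6, Chapter IV]: {\it if no member of an open covering of $[0,1]^k$ meets two opposite faces, then some point lies in at least $k+1$ members.} For the basic facts on holomorphic functions see [5].

We first treat lines close to the $z_n$-axis. A {\bf model} consists of:
\begin{itemize}
\item a compact set $K\subset\IC^d\times(\IC\sm\{0\})$ that is a finite union of smooth images of cubes of dimension at most $2n-2$,
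\item a holomorphic root $w$ of $w^N=z_n$, for some $N$, on a bounded open neighbourhood $O$ of $K$,
\item a function $f_0=P(z^\dagger,w)$ on $O$, where $P$ is a nonzero polynomial.
\end{itemize}
It suffices to specify $w$ continuously on $K$, since such a root extends to a neighbourhood.

\st{4.2 Lemma}
There is a model such that $K$ is not covered by $n$ open subsets of $O$, each of which is prepared for $f_0$ with respect to some line sufficiently close to the $z_n$-axis.
\pf
For $s,x\in[0,1]$ let $t(s,x):=\big(1+s(1-s)(2x-1)\big)\exp\big(\pi i(s+x/2)\big)$. Let $K$ be the image of
$$\kappa:[0,1]^n\to\IC^n,\qquad\kappa(s):=\big(t(s_1,s_n),\ldots,t(s_d,s_n),\exp(2\pi is_n)\big).$$
We have $|t(s,0)|\leq1$, with equality only for the values $\pm1$. We have $|t(s,1)|\geq1$, with equality only for the values $\pm i$. So the faces $s_n=0$ and $s_n=1$ have disjoint images, and $w:=\exp(\pi is_n/2)$ is a well-defined continuous fourth root of $z_n$ on $K$. Let
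$$f_0:=(w-1)\prod_{j=1}^d(z_j-w),\qquad H_j:=\{z_n=z_j^4\}\ \ (j\leq d),\qquad H_n:=\{z_n=1\}.$$
For every $j\leq n$, both faces $s_j=0$ and $s_j=1$ are mapped into $H_j$. Near the image of the first, $H_j$ is given by $z_j=w$ (by $w=1$ if $j=n$), so $f_0$ vanishes on it. Near the image of the second, $H_j$ is given by $z_j=-w$ (by $w=i$ if $j=n$), so $f_0$ vanishes on no open part of it.

Let $\ell$ be close to the $z_n$-axis. The hypersurface $H_j$ is a graph over $\IC^d$ and $O$ is bounded. So Rouch\'e's theorem gives a holomorphic map $\sigma_j:O\to H_j$ with $\sigma_j(z)\in z+\ell$ which is the identity on $H_j\cap O$. Let $W\subset O$ be connected and $\ell$-prepared, with $f_0=hu$. Then $h\circ\sigma_j$ is holomorphic on $W$. If $W$ meets the image of the face $s_j=0$, then $h\circ\sigma_j$ vanishes on a nonempty open set, hence on $W$. So $f_0$ vanishes on $H_j\cap W$, and $W$ misses the image of the face $s_j=1$.

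Given a covering of $K$ by prepared sets, apply Lebesgue's theorem to the preimages under $\kappa$ of their components. Some point lies in $n+1$ components, and these belong to distinct members of the covering.
\eop

\st{4.3 Lemma}
There is a model such that, for every line $\ell$ sufficiently close to the $z_n$-axis, $K$ is not covered by $2n-2$ open subsets of $O$ that are $\ell$-prepared for $f_0$.
\pf
Let $I:=[0,1]^{2d}\subset\IC^d$ and $m:=4^d$. Let $Q_1,\ldots,Q_N$ be the closed cubes of side $3/(4m)$ centred at the points $a/(2m)\in I$ with $a\in\mathbb Z^{2d}$. Their interiors cover $I$. Number the residue classes of $a$ modulo $2$ by $1,\ldots,m$, and let $s(k)$ be the class of $Q_k$. Cubes of the same class are disjoint. Put $K_k:=Q_k\times\{s(k)\}$ and $K:=\bigcup_kK_k$. Let $w$ be equal to $a_k:=s(k)^{1/N}\exp(2\pi ik/N)$ on $K_k$, and let
$$f_0:=\prod_{k=1}^N(w-a_k)^k.$$
Near $K_k$ this is a unit times $(z_n-s(k))^k$.

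Let $\ell=\IC\cdot(v,1)$, with $v$ so small that the interiors of the cubes $\pi_v(K_k)$ still cover $I$. Let $W\subset O$ be $\ell$-prepared, with $f_0=hu$, and let $C$ be a component of $\pi_v(W)$. For each class $s$, the function $h$ has a well-defined order along the connected hypersurface $\pi_v^{-1}(C)\cap\{z_n=s\}$. This order is $k$ if $W\cap\pi_v^{-1}(C)$ meets $K_k$ and $s(k)=s$. So $W\cap\pi_v^{-1}(C)$ meets at most $m$ of the sets $K_k$. Consequently each component of the open set
$$G_W:=\bigcup_k\pi_v\big(W\cap(\mathrm{int}\,Q_k\times\{s(k)\})\big)$$
lies in a union of $m$ cubes of side $3/(4m)$. Its projection to any real coordinate axis is an interval of length at most $3/4$, so it does not meet two opposite faces of $I$. If some sets $W$ cover $K$, then the corresponding $G_W$ cover $I$. By Lebesgue's theorem there are at least $2d+1=2n-1$ of them.
\eop

\vspace{0.4cm}
We now place several copies of a model in one domain and obtain Theorem C.

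\st{4.4 Theorem}
For each of the following properties there is a nonzero Nash function $f$ on a bounded semialgebraic domain $\Omega\subset\IC^n$ that has it.
\begin{itemize}
\item[(1)] Every covering of $\Omega$ by open sets, each prepared for $f$ with respect to some line, has at least $n+1$ members.
\item[(2)] For every line $\ell$, every covering of $\Omega$ by $\ell$-prepared sets has at least $2n-1$ members.
\end{itemize}
\pf
Take the model of Lemma 4.2 for (1) and that of Lemma 4.3 for (2). Let $\mathcal N\subset\IP^d(\IC)$ be an open neighbourhood of the $z_n$-axis for which the lemma holds. Any $n$ lines can be moved into $\mathcal N$ by one linear automorphism: move them out of $\{z_n=0\}$ and then contract the first $d$ coordinates. By compactness there are $A_1,\ldots,A_r\in\mathrm{GL}(n,\IC)$ such that any $n$ lines lie in a common $A_k\mathcal N$. It therefore suffices to find affine maps $\alpha_k$ with linear parts $A_k$, and $\Omega$ and $f$, such that $\alpha_k(K)\subset\Omega$ and $f$ is a unit times $f_0\circ\alpha_k^{-1}$ near $\alpha_k(K)$ for every $k$.

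Let $B$ be a ball around $0$ containing $O$. Consider the nonzero polynomial
$$\Delta(z):=z_n\prod_{\omega^N=z_n}P(z^\dagger,\omega).$$
Choose $t\in\IC^n$ such that the leading form of $\Delta$ vanishes at none of the points $A_l^{-1}t$, and set $\alpha_k(z):=A_kz+kt$. After replacing $t$ by a large multiple, the sets $\alpha_k(B)$ are disjoint and $\Delta\circ\alpha_l^{-1}$ has no zero on $\alpha_k(B)$ for $l\neq k$. Let $\mu_k$ be the last coordinate of $\alpha_k^{-1}$. The hyperplanes $\{\mu_k=0\}$ are distinct, since only the $k$-th one contains $\alpha_k(0)$. Let
$$M:=\{(z,w_1,\ldots,w_r)\colon w_k^N=\mu_k(z)\neq0\mbox{ for all }k\},\qquad F:=\prod_kP\big((\alpha_k^{-1}z)^\dagger,w_k\big).$$
The projection $\rho:M\to\IC^n$ is a covering of the complement of these hyperplanes. A small loop around a general point of the $k$-th hyperplane multiplies $w_k$ by $\exp(2\pi i/N)$ and fixes the other $w_l$. So $M$ is connected.

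Lift $\alpha_k(O)$ to $M$ by taking $w_k=w\circ\alpha_k^{-1}$ and, for $l\neq k$, any branch of $w_l$ on $\alpha_k(B)$. On this lift $F$ is a unit times $f_0\circ\alpha_k^{-1}$. Let $\widetilde K$ be the union of the lifts of the sets $\alpha_k(K)$. It has finitely many components, and $\rho$ is injective on it.

Join these components in $M$ by lifts of polygonal arcs with distinct endpoints. The set $\rho(\widetilde K)$ has real codimension at least $2$, so almost every ray from a given point misses it except possibly at that point. Moreover $2n\geq4$. So after a small generic perturbation of their inner vertices, the arcs are simple, are pairwise disjoint, and meet $\rho(\widetilde K)$ only in their endpoints. We obtain a compact connected subset of $M$ containing $\widetilde K$ on which $\rho$ is injective.

Being a local homeomorphism, $\rho$ is then injective on a neighbourhood $M'$ of this set. We may take $M'$ to be a connected finite union of lifts of small balls. Then $\Omega:=\rho(M')$ is a bounded semialgebraic domain, and $f:=F\circ(\rho|_{M'})^{-1}$ is a Nash function of the required form.
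\eop

\vspace{0.8cm}
{\footnotesize\centerline{\bf References}
\begin{itemize}
\item[(1)] B. Bakker, Y. Brunebarbe, J. Tsimerman: o-minimal GAGA and a conjecture of Griffiths. {\it Invent. Math.} {\bf 232} (2023), 163--228. arXiv 1811.12230.
\item[(2)] L. van den Dries: Tame Topology and O-minimal Structures. {\it London Math. Soc. Lecture Note Ser.} {\bf 248}, Cambridge University Press, 1998.
\item[(3)] L. van den Dries, C. Miller: Geometric categories and o-minimal structures. {\it Duke Math. J.} {\bf 84} (1996), 497--540.
\item[(4)] Y. Fu: A model theoretic proof for o-minimal coherence theorem. arXiv 2310.17862.
\item[(5)] R. Gunning, H. Rossi: Analytic Functions of Several Complex Variables. Prentice-Hall, 1965.
\item[(6)] W. Hurewicz, H. Wallman: Dimension Theory. Princeton University Press, 1941.
\item[(7)] T. Kaiser: Piecewise Weierstrass preparation and division for o-minimal holomorphic functions. arXiv 1606.02591.
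\item[(8)] Y. Peterzil, S. Starchenko: Complex analytic geometry in a nonstandard setting. Model theory with applications to algebra and analysis, Vol. 1, 117--165, {\it London Math. Soc. Lecture Note Ser.} {\bf 349}, Cambridge University Press, 2008.
\end{itemize}}

\end{document}
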